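\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{An elementary separation of singularities in Bergman spaces, with an application to the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartmann and Orsoni proved that, for $1<p<\infty$, every function in the Bergman space $A^p$ of a convex polygon is a sum of $A^p$ functions on the half planes defining the polygon. We give a short proof based on the formulas of Taylor and Cauchy and on Minkowski's inequality. Each summand is an explicit integral attached to one side. The proof also covers $p=1$, which was left open, and the same integrals work on any bounded intersection of finitely many convex domains. For a square, they make explicit the decomposition that identifies the reachable space of the one-dimensional heat equation.
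\end{abstract}

\section{Introduction}

Write $\Hol(\Omega)$ for the holomorphic functions on an open set $\Omega\subset\C$, and suppose that $\Omega$ is the intersection of open sets $\Omega_1,\dots,\Omega_n$. To separate the singularities of $f\in\Hol(\Omega)$ is to find functions $f_k\in\Hol(\Omega_k)$ whose sum equals $f$ on $\Omega$. The Laurent decomposition on an annulus is the familiar instance. Following work of Poincar\'e, Aronszajn \cite{Ar} showed that this can always be done. The usual proofs either cut a Cauchy integral into pieces or solve a $\bar\partial$-equation.

The problem is harder when the pieces must satisfy the same kind of norm bound as $f$. For bounded functions the answer depends on the geometry, as Havin, Nersessian and Ortega-Cerd\`a showed \cite{HN,HNO}. For the Smirnov spaces $E^p$, $1<p<\infty$, Aizenberg \cite{Ai} obtained a positive answer on domains with regular boundaries.

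Bergman spaces were treated by Hartmann and Orsoni \cite{HO1}, whose main theorem concerns convex polygons. Their proof has four stages. The quarter plane is handled by an identity between reproducing kernels, the $L^p$-boundedness of the Bergman projection and a density argument. Other sectors are reached by iterating conformal maps. Weighted $L^p$-estimates for $\bar\partial$ then separate distant parts of the boundary. Finally, an induction on the number of sides, with polynomial multipliers to remove the weights, assembles the polygon. We know of no other proof of this theorem in print. For the square and $p=2$, Glass \cite{Gl} recently obtained a quantitative decomposition with Gaussian weights by duality.

Our purpose is to replace these four stages by one formula and one estimate. No result of \cite{HO1} is used, and no singular integral appears. We also record what the formula gives for the control problem that motivated \cite{HO1}.

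\subsection{Results on separation of singularities in Bergman spaces}

Let $dA$ be area measure. For $1\le p<\infty$, the Bergman space $A^p(\Omega)$ is $\Hol(\Omega)\cap L^p(\Omega,dA)$, with the $L^p$ norm. Half planes are open and, as in \cite{HO1}, polygons are bounded. In a sum of Bergman spaces, all functions are restricted to the intersection of the domains.

For $1<p<\infty$, the equality in the following statement is the main result of Hartmann and Orsoni \cite[Theorem 1.5]{HO1}.

\begin{thm}\label{thm:polygon}
Let $1\le p<\infty$, and let $H_1,\dots,H_n$ be half planes whose intersection is a non-empty convex polygon $\cP$. Then
\[
A^p(\cP)=A^p(H_1)+\dots+A^p(H_n).
\]
The summands $f_k$ of a function $f$ can be chosen to depend linearly on $f$ and to satisfy $\|f_k\|_{A^p(H_k)}\le C\|f\|_{A^p(\cP)}$, where $C$ depends only on $p$ and $\cP$.
\end{thm}

Place the origin inside $\cP$, orient $\partial\cP$ counterclockwise, and let $S_k$ be the side lying on $\partial H_k$. The summands are
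\begin{equation}\label{eq:pieces}
f_k(z)=\frac{4}{\pi i}\int_0^1\!\int_{S_k}
\frac{t\,\zeta^2 f\big((1-t)\zeta\big)}{\big((1+t)\zeta-z\big)^3}\,d\zeta\,dt .
\end{equation}
The integrand evaluates $f$ at the interior point $(1-t)\zeta$ and has its pole at the mirror point $(1+t)\zeta$. For $\zeta\in S_k$ this pole lies outside $H_k$, at a distance proportional to $t$. The factor $t$ in the numerator then lets us estimate $f_k$ by taking absolute values under the integral. The corners need no attention.

Both ingredients have classical antecedents. Reproducing formulas built from a reflection across the boundary go back to Ahlfors \cite{Ah} and Bers \cite{Be}. Bers uses kernels of the form $(w-w^*)^{2q-2}(w-z)^{-2q}$, where $w\mapsto w^*$ is a Lipschitz reflection. The formula behind \eqref{eq:pieces} is of this type, with $2q=3$ and a radial reflection, for which the proof takes a few lines. Napalkov and Yulmukhametov \cite{NY} represent $A^2$ functions on a quasidisk by integrals over the complement with the kernel $(w-z)^{-2}$. Such Beurling transforms offer another route to separation, through the theory of singular integrals. Our estimate is a special case of the known bound for Marcinkiewicz integrals \cite{Zy,FS}, and we prove it by the standard argument for homogeneous kernels \cite[Appendix A]{St}. What is new here is the use of these tools to separate singularities.

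Sectors, which come first in \cite[Theorems 1.3 and 1.4]{HO1}, now follow from triangles by scaling.

\begin{cor}\label{cor:sector}
Let $1\le p<\infty$, and let $H_1,H_2$ be half planes with non-parallel boundaries. Then $A^p(H_1\cap H_2)=A^p(H_1)+A^p(H_2)$.
\end{cor}

The case needed in control theory is the square
\[
D=\Delta\cap(\pi-\Delta),\qquad \Delta=\{x+iy:\ |y|<x\},
\]
which has $(0,\pi)$ as a diagonal.

\begin{cor}\label{cor:square}
For $1\le p<\infty$ we have $A^p(D)=A^p(\Delta)+A^p(\pi-\Delta)$, and the summands are given by formula \eqref{eq:square} below.
\end{cor}

The integrals \eqref{eq:pieces} also make sense on curved boundaries. The next result extends \cite[Theorem 1.7]{HO1}, which deals with $p>1$ and with two sets whose boundaries meet in finitely many points and arcs.

\begin{thm}\label{thm:convex}
Let $1\le p<\infty$, and let $\Omega_1,\dots,\Omega_n$ be open convex sets whose intersection $\Omega$ is non-empty and bounded. Then $A^p(\Omega)=A^p(\Omega_1)+\dots+A^p(\Omega_n)$.
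\end{thm}

Hartmann and Orsoni ask whether separation is possible in $A^1$ and in $E^1$. The results above answer the question for $A^1$ on polygons, sectors and bounded intersections of convex sets. We do not address $E^1$.

\subsection{The reachable states of the 1-D heat equation}

Fix $\tau>0$ and controls $u=(u_0,u_\pi)\in L^2((0,\tau),\C^2)$, and consider
\[
\left\{
\begin{aligned}
&\partial_s y=\partial_x^2y, && 0<s<\tau,\ 0<x<\pi,\\
&y(s,0)=u_0(s),\quad y(s,\pi)=u_\pi(s), && 0<s<\tau,\\
&y(0,x)=0, && 0<x<\pi.
\end{aligned}
\right.
\]
The final state $\Phi_\tau u=y(\tau,\cdot)$ belongs to $W^{-1,2}(0,\pi)$, and $\Ran\Phi_\tau$ is called the reachable space. Its study began with Fattorini and Russell \cite{FR}. It was compared with spaces of holomorphic functions, with increasing precision, in \cite{MRR,DE,HKT}, and then determined by Orsoni \cite{Or} (see also \cite{KNT}). Below, holomorphic functions are identified with their restrictions to $(0,\pi)$.

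\begin{thm}[Orsoni]\label{thm:Orsoni}
For every $\tau>0$, $\Ran\Phi_\tau=A^2(\Delta)+A^2(\pi-\Delta)$.
\end{thm}

We quote this theorem only to recover the following result of \cite{HO1}, which was conjectured in \cite{HKT}.

\begin{cor}[Hartmann--Orsoni]\label{cor:reach}
For every $\tau>0$, $\Ran\Phi_\tau=A^2(D)$.
\end{cor}

Section \ref{sec:proofs} proves Theorem \ref{thm:polygon} and then its extensions to sectors and convex sets. Section \ref{sec:heat} treats the square and the heat equation.

\section{Proof of theorems}\label{sec:proofs}

We begin with the formula. It is an average of Cauchy integrals over dilates of the boundary.

\begin{lem}\label{lem:formula}
Let $\Omega$ be a bounded open convex set containing $0$, and let $f\in\Hol(\Omega)$. Then
\[
f(z)=\frac{4}{\pi i}\int_0^1\!\int_{\partial\Omega}
\frac{t\,\zeta^2 f\big((1-t)\zeta\big)}{\big((1+t)\zeta-z\big)^3}\,d\zeta\,dt,
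\qquad z\in\Omega .
\]
\end{lem}

\begin{proof}
Put $G(w)=w^2f(w)$, so that $G(0)=G'(0)=0$. Taylor's formula and the substitution $r=(1-t)/(1+t)$ give
\[
f(z)=\int_0^1(1-r)\,G''(rz)\,dr=\int_0^1\frac{4t}{(1+t)^3}\,G''(rz)\,dt .
\]
Since $r<1-t$, the point $rz$ lies inside the curve $(1-t)\partial\Omega\subset\Omega$. By Cauchy's formula on this curve, with $w=(1-t)\zeta$,
\[
G''(rz)=\frac1{\pi i}\int_{(1-t)\partial\Omega}\frac{w^2f(w)}{(w-rz)^3}\,dw
=\frac{(1+t)^3}{\pi i}\int_{\partial\Omega}
\frac{\zeta^2f\big((1-t)\zeta\big)}{\big((1+t)\zeta-z\big)^3}\,d\zeta .
\]
Insert this in the previous identity.
\end{proof}

Next comes the estimate. Write $\C_+=\{\Re z>0\}$ and $\C_-=\{\Re z<0\}$.

\begin{lem}\label{lem:estimate}
Let $1\le p<\infty$. For a non-negative $\varphi\in L^p(\C_+)$, put
\[
T\varphi(z)=\int_{\C_+}\frac{\Re w}{|w-z|^3}\,\varphi(w)\,dA(w),\qquad z\in\C_- .
\]
Then $\|T\varphi\|_{L^p(\C_-)}\le\pi p\,\|\varphi\|_{L^p(\C_+)}$.
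\end{lem}

\begin{proof}
For $z=-x+iy$ with $x>0$, the substitution $w=x\omega+iy$ gives
\[
T\varphi(-x+iy)=\int_{\C_+}\frac{\Re\omega}{|1+\omega|^3}\,\varphi(x\omega+iy)\,dA(\omega).
\]
For fixed $\omega$, the map $x+iy\mapsto x\omega+iy$ is a real-linear bijection of $\C_+$ with Jacobian $\Re\omega$. Minkowski's integral inequality therefore yields
\[
\|T\varphi\|_p\le\|\varphi\|_p\int_{\C_+}\frac{(\Re\omega)^{1-1/p}}{|1+\omega|^3}\,dA(\omega).
\]
As $\Re\omega\le|1+\omega|$, the last integral is at most $\pi\int_1^\infty\rho^{-1-1/p}\,d\rho=\pi p$, by polar coordinates centred at $-1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.1]
\fill[gray!20] (1,-0.6)--(2,-1.2)--(2,1.4)--(1,0.7)--cycle;
\draw (1,-0.6)--(1,0.7)--(-0.2,1.1)--(-1.1,0.1)--(-0.4,-0.9)--cycle;
\draw[dashed] (1,-1.25)--(1,1.45);
\draw[very thick] (1,-0.6)--(1,0.7);
\draw[dotted] (0,0)--(2,0.6);
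\fill (0,0) circle (0.02) node[left] {$0$};
\fill (0.5,0.15) circle (0.02) node[above] {\small $(1-t)\zeta$};
\fill (1,0.3) circle (0.02) node[below right] {\small $\zeta$};
\fill (1.5,0.45) circle (0.02) node[above] {\small $(1+t)\zeta$};
\node at (-0.45,0.4) {$\cP$};
\node[left] at (1,-0.3) {$S_k$};
\node[left] at (1,1.3) {$\partial H_k$};
\end{tikzpicture}
\caption{The poles used to build $f_k$ fill a trapezoid outside $H_k$.}
\label{fig:polygon}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Restriction maps each $A^p(H_k)$ into $A^p(\cP)$. For the converse, let $f\in A^p(\cP)$ and translate so that $0\in\cP$. Assign each side of $\cP$ to one half plane $H_k$ whose boundary contains it, and call that side $S_k$. Define $f_k$ by \eqref{eq:pieces}, with $f_k=0$ if $H_k$ receives no side. Lemma \ref{lem:formula} says that $f=\sum_k f_k$ on $\cP$, so it remains to estimate each $f_k$ on $H_k$.

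Fix $k$. Formula \eqref{eq:pieces} keeps its form under rotations and dilations about $0$. We may thus assume that $H_k=\{\Re z<1\}$ and $S_k=\{\zeta=1+i\eta:\ \eta\in I\}$, where $I$ is a bounded interval (Figure \ref{fig:polygon}). The two maps $(t,\eta)\mapsto(1\pm t)\zeta$ are injective on $(0,1)\times I$, and their Jacobians have modulus $1\pm t$. Treating $t>\frac12$ and $t<\frac12$ separately, we get
\begin{equation}\label{eq:density}
\int_0^1\!\int_I\big|f\big((1-t)\zeta\big)\big|^p\,d\eta\,dt
\le |I|\max_{\frac12\overline{\cP}}|f|^p+2\int_{\cP}|f|^p\,dA
\le C\|f\|_{A^p(\cP)}^p .
\end{equation}
The last step is the mean value inequality on the compact set $\frac12\overline{\cP}\subset\cP$. In particular the numerator in \eqref{eq:pieces} is integrable. Since $|(1+t)\zeta-z|\ge1-\Re z$, the function $f_k$ is holomorphic on $H_k$.

Now put $w=(1+t)\zeta-1$. Set $\varphi(w)=|f((1-t)\zeta)|$ for $(t,\eta)\in(0,1)\times I$, and $\varphi=0$ on the rest of $\C_+$. We have $\Re w=t$ and $dA(w)=(1+t)\,d\eta\,dt$. Hence $\|\varphi\|_p\le C\|f\|_{A^p(\cP)}$ by \eqref{eq:density}, and \eqref{eq:pieces} gives
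\[
|f_k(z)|\le\frac4\pi\max_{\zeta\in S_k}|\zeta|^2\;T\varphi(z-1),\qquad z\in H_k .
\]
By Lemma \ref{lem:estimate}, $\|f_k\|_{A^p(H_k)}\le C\|f\|_{A^p(\cP)}$.
\end{proof}

\begin{rmk}
The kernels of the Bergman projection and of the Beurling transform decay like $|z|^{-2}$, so they are not integrable on a half plane. Passing to the second derivative in Lemma \ref{lem:formula} gives the decay $|z|^{-3}$. This is why the case $p=1$ requires nothing extra.
\end{rmk}

The main theorem is now proved, and we turn to the two extensions.

\begin{proof}[Proof of Corollary \ref{cor:sector}]
Place the vertex of $\Sigma=H_1\cap H_2$ at $0$, and choose a half plane $H_3\ni0$ such that $\cP=\Sigma\cap H_3$ is a triangle. Let $f\in A^p(\Sigma)$ and $m\in\mathbb N$, $m\ge1$. Apply Theorem \ref{thm:polygon} to $z\mapsto f(mz)$ on $\cP$ and scale back. This gives
\[
f=f_{1,m}+f_{2,m}+f_{3,m}\quad\text{on } m\cP ,
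\]
where the three terms are bounded, independently of $m$, in $A^p(H_1)$, $A^p(H_2)$ and $A^p(mH_3)$ respectively. For fixed $z$ and large $m$, the mean value inequality gives
\[
|f_{3,m}(z)|\le C\dist\big(z,\partial(mH_3)\big)^{-2/p}\longrightarrow0 .
\]
By Montel's theorem and Fatou's lemma, along a subsequence $f_{j,m}$ converges locally uniformly to some $f_j\in A^p(H_j)$, $j=1,2$. The triangles $m\cP$ increase to $\Sigma$, so $f=f_1+f_2$ on $\Sigma$. The other inclusion is given by restriction.
\end{proof}

For general convex sets we replace Lemma \ref{lem:estimate} by the duality argument of Fefferman and Stein \cite{FS}. It uses the Hardy--Littlewood theorem \cite[Chapter I]{St}: if $Mg(w)$ is the supremum of the averages of $|g|$ over the discs centred at $w$, then $\|Mg\|_q\le C_q\|g\|_q$ for $1<q\le\infty$.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Again only one inclusion needs proof. Let $f\in A^p(\Omega)$, and assume that $\{|z|<d\}\subset\Omega\subset\{|z|<R\}$ with $d>0$. Partition $\partial\Omega$ into Borel sets $S_k\subset\partial\Omega_k$, and define $f_k$ by \eqref{eq:pieces}. By Lemma \ref{lem:formula} it suffices to show that $f_k\in A^p(\Omega_k)$.

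In the coordinates $w=s\zeta$, with $s>0$ and $\zeta\in\partial\Omega$, we have $dA(w)=s\,h(\zeta)\,ds\,|d\zeta|$. Here $h(\zeta)\in[d,R]$ is the distance from $0$ to the tangent at $\zeta$, which exists almost everywhere. So the argument for \eqref{eq:density} shows that $f((1-t)\zeta)$ is $p$-integrable on $(0,1)\times\partial\Omega$. Consequently the function $\varphi((1+t)\zeta)=|f((1-t)\zeta)|$ belongs to $L^p(E_k)$, where
\[
E_k=\{(1+t)\zeta:\ 0<t<1,\ \zeta\in S_k\}.
\]

Put $\delta(w)=\dist(w,\Omega_k)$. A line supporting $\Omega_k$ at $\zeta\in S_k$ is at distance at least $d$ from $0$, so $\delta((1+t)\zeta)\ge td$. It follows that $f_k$ is holomorphic on $\Omega_k$ and that
\[
|f_k(z)|\le C\int_{E_k}\frac{\delta(w)}{|w-z|^3}\,\varphi(w)\,dA(w),\qquad z\in\Omega_k .
\]
Let $q\in(1,\infty]$ be the exponent conjugate to $p$, and let $g\in L^q(\C)$ be non-negative and vanish outside $\Omega_k$. For $w\in E_k$, summing over the annuli $2^j\delta(w)\le|z-w|<2^{j+1}\delta(w)$, $j\ge0$, gives
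\[
\int_{\Omega_k}\frac{\delta(w)}{|w-z|^3}\,g(z)\,dA(z)\le\sum_{j\ge0}4\pi\,2^{-j}Mg(w)=8\pi Mg(w).
\]
By the theorems of Tonelli and Hardy--Littlewood,
\[
\int_{\Omega_k}|f_k|\,g\,dA\le C\int_{E_k}\varphi\,Mg\,dA\le C\|\varphi\|_p\|g\|_q .
\]
Taking the supremum over $g$ with $\|g\|_q\le1$ shows that $f_k\in L^p(\Omega_k)$.
\end{proof}

\section{Reachable states of the heat equation}\label{sec:heat}

Hartmann and Orsoni point out in \cite{HO2} that they have no explicit expression for the two terms in the decomposition of $A^2(D)$. Formula \eqref{eq:pieces} provides one.

\begin{proof}[Proof of Corollaries \ref{cor:square} and \ref{cor:reach}]
Let $c=\pi/2$ be the centre of $D$. For $j\in\{0,\pi\}$, let $\Gamma_j$ be the union of the two sides of $D$ that meet at $j$, with the orientation of $\partial D$. For $f\in A^p(D)$, put
\begin{equation}\label{eq:square}
F_j(z)=\frac4{\pi i}\int_0^1\!\int_{\Gamma_j}
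\frac{t\,(\zeta-c)^2\,f\big(\zeta-t(\zeta-c)\big)}{\big(\zeta+t(\zeta-c)-z\big)^3}\,d\zeta\,dt .
\end{equation}
These are the integrals \eqref{eq:pieces}, with the origin moved to $c$ and the four sides grouped in pairs. The half planes of the two sides in $\Gamma_0$ intersect in $\Delta$, and those of $\Gamma_\pi$ intersect in $\pi-\Delta$. The proof of Theorem \ref{thm:polygon} therefore gives
\[
F_0\in A^p(\Delta),\qquad F_\pi\in A^p(\pi-\Delta),\qquad f=F_0+F_\pi\ \text{ on } D .
\]
The opposite inclusion is given by restriction, which proves Corollary \ref{cor:square}. Taking $p=2$ and applying Theorem \ref{thm:Orsoni} proves Corollary \ref{cor:reach}.
\end{proof}

The descriptions of the reachable space for smooth, Neumann and one-sided controls in \cite[Section 3.2]{HO1} depend on separation of singularities only through the case $p=2$ of Corollary \ref{cor:square}. The argument above can thus be used for them as well.

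\end{document}
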